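\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\st}{\mathrm{Stab}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\title[The product decomposition for jets of entire curves]{The Exact Range of the Product Decomposition for Jets of Entire Curves in Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every semi-abelian variety $A$ and every $k\ge1$ we find the optimal growth condition on an entire curve $f:\C\to A$ under which the Zariski closure of its $k$-jet lift is a direct product. Apart from simple $A$, no condition is needed exactly when $k\le2$ and $A$ is an abelian surface or an extension of a simple abelian variety by $\C^*$ without nontrivial characters. We also determine all subgroups of $A$ which occur as the stabilizer of this closure.
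\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a semi-abelian variety of dimension $n\ge1$, and let $f:\C\to A$ be an entire curve with lift $\tilde f:\C\to\Lie A$ and order function $T_f(r)$. We write $X_k=X_k(f)\subset A\times\C^{nk}$ for the Zariski closure of the jet lift $(f,\tilde f',\dots,\tilde f^{(k)})$.

Throughout, \emph{dense} means Zariski dense and \emph{subgroup} means connected algebraic subgroup. We denote by $\st_A(X_k)$ the largest subgroup whose translations preserve $X_k$. The Zariski closure of $f(\C)$ is a translate of a subgroup \cite{N81}, so nothing is lost by taking $f$ dense. Then $X_k$ is a direct product $A\times W_k$ if and only if $\st_A(X_k)=A$.

Such a decomposition was asserted in \cite{SY96} and \cite{N98}. Noguchi and Winkelmann \cite{NW03} proved it for $f$ of finite order and for simple abelian $A$, and refuted it in an abelian threefold. Later work, such as \cite{NWY08}, \cite{NW14} and \cite{W26}, uses instead the fact that the stabilizer is nonzero and that $f$ grows slowly modulo the stabilizer (Lemma \ref{known} below).

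Here we settle the question for every $A$ and $k$. Call $A$ \emph{simple} if it is $\C^*$ or a simple abelian variety. Call it \emph{exceptional} if it is isogenous to a product of two elliptic curves, or if it is an extension of a simple abelian variety by $\C^*$ with no nontrivial character $A\to\C^*$. Put $\kappa(A)=1$ if $A$ has a nontrivial character, and $\kappa(A)=2$ otherwise. We prove (Theorem \ref{product}) that $X_k$ is a product for a dense $f$ whenever
\begin{enumerate}
\item $A$ is simple, or
\item $A$ is exceptional and $k\le 2$, or
\item $\liminf_{r\to\infty}r^{-\kappa(A)}\log T_f(r)=0$.
\end{enumerate}
For every pair $(A,k)$ not covered by (1) or (2), the decomposition fails for some dense $f$ with $\log T_f(r)=O(r^{\kappa(A)})$ (Theorem \ref{sharp}). More precisely, a subgroup $0\ne B\ne A$ is the stabilizer of $X_k$ for some dense curve unless $k\le2$, $\dim B=1$ and $A/B$ is compact, and in that case it never is (Theorem \ref{classification}).

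Case (1) is known, and (3) is a short deduction from Lemma \ref{known}. The main work is the exclusion of one-dimensional stabilizers for curves of arbitrary growth, which gives (2).

\section{The case of jets of order at most two}

A one-dimensional stabilizer would produce an entire solution of a first order differential equation with abelian functions in its coefficients. We rule this out by rescaling, in the manner of Zalcman \cite{Z75} and Brody \cite{B78}, until the curve becomes a line. The treatment of large values of the solution is modelled on the classical growth estimates for first order equations (cf.\ \cite{G56}, \cite{Ba72}).

A \emph{line} in an abelian variety $Q$ is a map $\ell(w)=x+\exp(wv)$. We say that a meromorphic function has \emph{positive poles} if all its poles, if any, are simple with positive real residues.

\begin{lemma}\label{line}
Let $\ell$ be a dense line in $Q$. A meromorphic function $q$ on $\C$ which has positive poles and is algebraic over $\ell^*\C(Q)$ is constant.
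\end{lemma}

\begin{proof}
Write the minimal equation of $q$ as $\sum_{j=0}^N(s_j\circ\ell)q^j=0$, where the $s_j$ are holomorphic sections of one hermitian line bundle and $s_N\neq0$. Then $|q|\le C/\|s_N\circ\ell\|$. Every translate of $\ell$ is dense and $Q$ is compact. Hence every $w_0\in\C$ is the centre of a circle of radius in $[1,2]$ on which $|q|\le C_1$, with $C_1$ independent of $w_0$. The residues inside this circle have sum at most $2C_1$. By Cauchy's formula and positivity, the integral of $|q|$ over $|w-w_0|<1/2$ is bounded independently of $w_0$.

Let $\sigma(R)$ be the sum of the residues in $|w|<R$. Then
\[
2\pi R\,\sigma(R)\le\int_R^{2R}2\pi\sigma(t)\,dt\le\int_{|w|<2R}|q|=O(R^2),
\]
so $\sigma(R)=O(R)$. Thus for each $m\in\N$ there is a disc $|w-w_m|<m$ in which the residues have sum at most $1/m$. Subtract the corresponding principal parts from $q(w_m+w)$. These parts tend to $0$ in $L^1_{\rm loc}$. By the mean value inequality, the holomorphic remainders are bounded on $|w|<m-1$ by a constant independent of $m$. So along a subsequence $q(w_m+w)$ tends almost everywhere to a constant $c$, and $\ell(w_m+w)$ tends to a translate of $\ell$. The section $\sum s_jc^j$ vanishes on this translate, hence on $Q$. Since the equation is irreducible, $q=c$.
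\end{proof}

In the rest of this section we work with sequences indexed by $\nu\in\N$, and suppress the index. We fix a non-principal ultrafilter on $\N$. Statements are meant to hold for a set of $\nu$ in the ultrafilter, and limits and the symbols $O$, $o$, $\asymp$ are taken along it. Implied constants may depend on the functions and compact sets involved, but not on $\nu$. Thus one of finitely many exhaustive alternatives always holds, bounded sequences converge, and Montel's theorem needs no subsequences.

Let $L=L_\nu\to\infty$ be a sequence, to be chosen in Lemma \ref{frame}. Let $\M$ be the field of sequences of meromorphic functions on discs $|w|<R_\nu$, where $R_\nu\to\infty$ may depend on the sequence. Two sequences are identified if their germs at $0$ agree. \emph{Off a discrete set} will mean locally uniformly on $\C\setminus S$ for some closed discrete set $S$ independent of $\nu$. We use three notions.
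\begin{itemize}
\item An element $\phi\in\M$ is \emph{negligible} if $L^{-1}\log|\phi|\to-\infty$ off a discrete set.
\item A subfield $E\subset\M$ is \emph{slow} if each $\phi\in E^*$ satisfies $\log|\phi(0)|=O(L)$, and $\phi/\phi(0)\to1$ locally uniformly on $\C$.
\item A \emph{frame} is a pair of sequences $a\in\C$, $\rho>0$ with $\log\rho=O(L)$. It embeds the meromorphic functions on $\C$ in $\M$ by $z=a+\rho w$.
\end{itemize}
A field which is slow in $(a,\rho)$ is slow in every frame $(a',\rho')$ with $a'-a=O(\rho)$ and $\rho'=O(\rho)$. A prime on a function of $z$ always means $d/dz$. We write $D(a,\rho)$ for the closed disc.

Let $\Bbbk\subset\C$ be a countable algebraically closed field; all fields below contain it. If $Q$ is defined over $\Bbbk$ and $\gamma:\C\to Q$ is dense, $E(\gamma)$ denotes the field generated by $E$ and $\gamma^*\Bbbk(Q)$.

For the next three lemmas we fix a frame $(a,\rho)$, a slow field $E$, and such a curve $\gamma$. We assume that $\gamma(a+\rho w)$ tends locally uniformly to a dense line $\ell$.

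\begin{lemma}\label{gauss}\
\begin{enumerate}
\item The algebraic closure $\bar E$ of $E$ in $\M$ is algebraically closed and slow.
\item The fields $\bar E$ and $\gamma^*\Bbbk(Q)$ are linearly disjoint over $\Bbbk$. For $\phi\in\bar E(\gamma)^*$ there are $s\in\C(Q)^*$ and $\lambda>0$ with $\log\lambda=O(L)$ such that $\phi/\lambda\to s\circ\ell$ off a discrete set. In particular $\phi$ is not negligible.
\item If $E$ is a countable field of meromorphic functions on $\C$, there is $t\in(0,1)$ such that $E(\gamma)$ is slow in every frame $(a',\rho')$ with $|a'-a|=t\rho$ and $\rho'=o(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On suitable exhausting discs, a monic irreducible $P\in E[Y]$ has holomorphic coefficients and a discriminant without zeros. So it splits in $\M$, with holomorphic roots. A root $b\ne0$ satisfies $\log|b(0)|=O(L)$. After division by its largest coefficient at $w=0$, the polynomial $P(b(0)Y)$ tends to a nonzero polynomial with constant coefficients. Its continuous root $b/b(0)$ equals $1$ at $w=0$, and therefore tends to $1$.

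(2) Let $s_j\in\Bbbk(Q)$ be linearly independent over $\Bbbk$, hence over $\C$. Let $b_j\in\bar E^*$ and $\lambda=\max|b_j(0)|$. Then $\lambda^{-1}\sum b_js_j(\gamma)$ tends to $\sum c_js_j\circ\ell$ off a discrete set, with constants $c_j$ not all zero. Every $\phi\in\bar E(\gamma)^*$ is a quotient of two such sums.

(3) Choose a circle $|w|=t$ which, for all $\phi\in E(\gamma)^*$, misses the discrete set in (2) and the zeros and poles of the limit.
\end{proof}

Whenever finitely many elements of $\bar E(\gamma)^*$ are in use, we include in $S$ their discrete sets and the zeros and poles of their limits.

\begin{lemma}\label{liouville}
Let $q\in\M$ have positive poles, and let $\Psi(q)$ be negligible for some nonzero $\Psi\in\bar E(\gamma)[Y]$. Then $q-b$ is negligible for some $b\in\bar E$.
\end{lemma}

\begin{proof}
We first show that if $q$ is not negligible, then $q/\mu$ tends to a nonzero constant off a discrete set, for some $\mu\ge e^{-O(L)}$.

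Choose $S$ for $\Psi(q)$ and the coefficients of $\Psi$. Since $\deg\Psi>0$ by Lemma \ref{gauss}, $q$ has no poles on any given compact subset of $\C\setminus S$. In one such subset there are points $w_*$ with $\mu=|q(w_*)|\ge e^{-O(L)}$. By Lemma \ref{gauss} there is $\Lambda\ge e^{-O(L)}$ such that
\[
\Lambda^{-1}\Psi(\mu Y)\to\Psi_0(\ell(w),Y)\quad\text{on }\C\setminus S,\qquad 0\neq\Psi_0\in\C(Q)[Y],
\]
and the leading coefficient of the limit has no zeros there. Given a connected compact subset of $\C\setminus S$ containing the points $w_*$, choose $\tau>1$ larger than the moduli of all roots of the limit over this set. Since $\Psi(q)/\Lambda\to0$, we have $|q/\mu|\ne\tau$ on this set, so $|q/\mu|<\tau$ by connectedness. Hence $q/\mu$ tends on $\C\setminus S$ to a holomorphic function $q_0\not\equiv0$ with $\Psi_0(\ell,q_0)=0$.

Take a small circle about $w_0\in S$. The poles of $q/\mu$ inside it tend to $w_0$, and the sum of their residues tends to some $c\ge0$. By positivity the sum of their principal parts tends to $c/(w-w_0)$. The holomorphic remainder converges inside the circle by the maximum principle. So $q_0$ is meromorphic on $\C$ with positive poles, and it is constant by Lemma \ref{line}.

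Now suppose that no $q-b$ with $b\in\bar E$ is negligible. Clearing denominators, write $\Psi=\sum s_j(\gamma)\Psi_j$ with linearly independent $s_j\in\Bbbk(Q)$ and nonzero $\Psi_j\in\bar E[Y]$. Apply the first step to $q-b$ for all roots $b$ of the $\Psi_j$. This gives $\mu_j\ge e^{-O(L)}$ such that $\Psi_j(q)/\mu_j$ tends to a nonzero constant off a discrete set. Then $\Psi(q)/\max\mu_j$ has a limit which is not identically zero, a contradiction.
\end{proof}

The next lemma is a Newton polygon argument.

\begin{lemma}\label{newton}
Let $y,H\in\M^*$ be algebraically dependent over $\bar E(\gamma)$, and let $y$ or $1/y$ be negligible. Then there is $\alpha\in\Q$ such that
\begin{equation}\label{slope}
|H|=|y|^\alpha e^{O(L)}\quad\text{off a discrete set.}
\end{equation}
If $\alpha=0$, or if $y$ has no zeros or poles, then $\Psi(Hy^{-\alpha})$ is negligible for some nonzero $\Psi\in\bar E(\gamma)[Y]$.
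\end{lemma}

\begin{proof}
Let $\sum c_{ij}y^iH^j=0$ be a nontrivial relation. Take a domain relatively compact in $\C\setminus S$ and remove the finitely many zeros and poles of $y$ and $H$. At each remaining point the two largest terms of the relation have comparable moduli. Their exponents $j$ differ, because $\bigl|\log|y|\bigr|/L\to\infty$ and $\log|c_{ij}|=O(L)$. So $\bigl|\log|H|-\alpha\log|y|\bigr|\le CL$ for some $\alpha$ in a fixed finite subset of $\Q$. For distinct $\alpha$ these inequalities define disjoint closed sets. By connectedness one $\alpha$ serves at all points, and it does not change when the domain is enlarged. This proves \eqref{slope}.

With $q=Hy^{-\alpha}$ the relation reads $\sum c_{ij}q^jy^{i+\alpha j}=0$. Divide by the dominant power of $y$. The terms which become free of $y$ form $\Psi(q)$, and the others are negligible.
\end{proof}

We now construct slow fields.

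\begin{lemma}\label{shrink}
Let $(a,\rho)$ be a frame and $R$ a countable ring of meromorphic functions on $\C$. Suppose that each nonzero $\phi\in R$ is holomorphic on $D(a,4\rho)$ and satisfies
\begin{equation}\label{bounds}
\max_{D(a,4\rho)}|\phi|\le e^{O(L)},\qquad \max_{D(a,\rho)}|\phi|\ge e^{-O(L)}.
\end{equation}
Then the fraction field of $R$ is slow in a frame $(a',\rho/L^2)$. The point $a'$ can be taken in any prescribed measurable subset of $D(a,\rho)$ having at least a third of its area.
\end{lemma}

\begin{proof}
We use the coordinate $w$. By Jensen's formula $\phi$ has $O(L)$ zeros $w_i$ in $|w|\le3$. Write $\phi=e^\chi\prod(w-w_i)$ there. The maximum principle and Harnack's inequality show that $\operatorname{Re}\chi$ and $d\chi/dw$ are $O(L)$ on $|w|\le2$. Hence the integral of
\[
U_\phi=\bigl|\log|\phi|\bigr|+\sum_i|w-w_i|^{-1}
\]
over the unit disc is at most $C_\phi L$. Enumerate $R\setminus\{0\}$ as $\phi_1,\phi_2,\dots$. For each $\nu$, discard the sets $\{U_{\phi_m}>2^mC_{\phi_m}L\}$ for all $m$ for which the integral bound holds at this $\nu$. Their total area is at most $1<\pi/3$. Choose $w_0$ in what remains of the prescribed set. For each $\phi$ we get $\log|\phi(w_0)|=O(L)$, and $d\log\phi/dw=O(L)$ for $w-w_0=O(L^{-2})$. So $a'=a+\rho w_0$ works.
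\end{proof}

From now on $G\ne0$ is an abelian variety, $g:\C\to G$ is a dense curve with lift $u$, and $h$ is an entire function. Fix $k\ge1$, and let $Z$ be the Zariski closure of the curve
\[
(g,u',\dots,u^{(k)},h,h').
\]
Choose $\Bbbk$ so that $G$, the coordinates on $\Lie G$, the variety $Z$ and all the $X_m(g)$ are defined over it. Abelian subvarieties and quotients of $G$, and homomorphisms between them, are then defined over $\Bbbk$ too. Let $K$ be the countable field generated over $\Bbbk$ by the components of $u',u'',\dots$. Since all the $X_m(g)$ are defined over $\Bbbk$, the fields $K(g)$ and $\C$ are linearly disjoint over $\Bbbk$.

\begin{lemma}\label{frame}
There are a sequence $L\to\infty$, an isogeny $G\to Q_0\times\dots\times Q_d$ with $d\ge1$ and $Q_1\ne0$, and frames $(a,\rho),(a,\rho_1),\dots,(a,\rho_d)$ such that the components $g_i:\C\to Q_i$ of $g$ have the following properties.
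\begin{enumerate}
\item $\rho_i=o(\rho_{i+1})$ for $1\le i<d$, and $\rho_d\le\rho/L^4$.
\item If $1\le i\le d$ and $a'-a=O(\rho)$, then $g_i(a'+\rho_iw)$ tends to a dense line in $Q_i$.
\item $K(g_0)$ is slow in $(a,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $L$ and a frame in which $K$ is slow and
\begin{equation}\label{fast}
\rho\|u'(a)\|\ge L^N\quad\text{for every }N.
\end{equation}
If $u$ is a polynomial, take $a=\nu$, $\rho=\sqrt\nu$ and $L=\log\nu$.

Otherwise put $\mu(r)=\log\max_{|z|\le r}\|u'\|$, so that $\mu(r)/\log r\to\infty$. Borel's lemma (\cite{H64}, Lemma 2.4) gives radii $r=r_\nu\to\infty$ with $\mu(r+5/\mu(r))\le2\mu(r)$. Put $\mu=\mu(r)$, $\rho=1/\mu$ and $L=r\mu^2$, and take $a$ with $|a|=r$ and $\|u'(a)\|=e^\mu$. Let $0\ne\phi\in\Bbbk[u',u'',\dots]$. Cauchy's estimates give $\log|\phi|\le O(\mu)$ for $|z|\le r+4\rho$. By Jensen's formula the mean of $\bigl|\log|\phi|\bigr|$ on $|z|=r$ is $O(\mu)$. The arc of this circle in $D(a,\rho)$ has angular measure at least $\rho/r$, so \eqref{bounds} holds.

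The subharmonic function $\log\|u'\|$ equals $\mu$ at $a$ and is at most $2\mu$ on $D(a,\rho)$. So it is at least $\mu/2$ on a third of that disc. Apply Lemma \ref{shrink} with this subset. The resulting frame satisfies \eqref{fast}, because $\log L=o(\mu)$.

\emph{Step 2.} Let $Q_1$ be the smallest abelian subvariety whose Lie algebra contains $\lim u'(a)/\|u'(a)\|$. Take an isogeny $G\to Q_1\times G/Q_1$ whose first component is multiplication by an integer on $Q_1$ and whose second is the quotient map. Repeat this with the curve in $G/Q_1$. We obtain an isogeny $G\to Q_1\times\dots\times Q_m$ and components $g_i$ with lifts $u_i$. The numbers $\rho_i=1/\|u_i'(a)\|$ satisfy $\rho_i=o(\rho_{i+1})$, and $v_i=\lim\rho_iu_i'(a)$ is the direction of a dense line in $Q_i$. Since $K$ is slow, $\log\rho_i=O(L)$ and $\rho_iu_i'(a+\rho w)\to v_i$ locally uniformly.

Replace $\rho$ by $\rho L^{-8j}$, with $0\le j\le m$ chosen so that afterwards no $\rho_i$ lies in $[\rho L^{-6},\rho L]$. Let $d$ be the number of the $\rho_i$ below this interval; $d\ge1$ by \eqref{fast}. Put $Q_0=\prod_{i>d}Q_i$. Then (2) holds, and $g_0(a+\rho w)$ tends to a constant $x_0\in Q_0$.

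\emph{Step 3.} Let $U\subset Q_0$ be an affine open set, defined over $\Bbbk$, which contains $x_0$. Let $R$ be the ring generated by $K$ and $g_0^*\Bbbk[U]$. It is closed under differentiation, and its elements are holomorphic on $D(a,4\rho)$ and satisfy the first inequality of \eqref{bounds}. We claim that for $0\ne\phi\in R$ there is a finite identity
\[
1=\sum c_j\phi^{(j)},\qquad c_j\in R.
\]
Cauchy's estimates at $a$ then give the second inequality of \eqref{bounds}, and the frame supplied by Lemma \ref{shrink} satisfies (1)--(3).

The claim is proved by a translation argument from Kolchin's Galois theory \cite{K73}. Let $\xi_l$ be a $\Bbbk$-basis of invariant vector fields on $Q_0$, and write $g_0'=\sum b_l\xi_l$ with $b_l\in K$. Give $\tilde R=K\otimes_\Bbbk\Bbbk[U]$ the derivation $d/dz+\sum b_l\xi_l$. Let $I\subset\tilde R$ be the inverse image of the ideal $(\phi,\phi',\dots)\subset R$. It is a differential ideal with finitely many generators $\Phi_i(z,x)$. Suppose that $I\ne\tilde R$. Then
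\[
\dim\tilde R/I<\dim R=\trdeg_KK(g_0).
\]
Choose $z_0$ outside the countable set of zeros and poles of elements of $K^*$. Evaluation at $z_0$ embeds $K$ in $\C$, so the $\Phi_i(z_0,\cdot)$ have a common zero $x\in U(\C)$. Put $c=x-g_0(z_0)$. Near $z_0$ the functions $\Phi_i(z,g_0(z)+c)$ solve a homogeneous linear differential system with holomorphic coefficients and zero initial values. So they vanish identically. Hence the compositum $\C K(g_0+c)=\C K(g_0)$ has transcendence degree at most $\dim\tilde R/I$ over $\C K$. By linear disjointness this degree equals $\trdeg_KK(g_0)$, a contradiction.
\end{proof}

Fix these data and put
\[
E=K(g_0,g_2,\dots,g_d),\qquad F=E(g_1).
\]
Both fields are closed under differentiation.

We shall use the following \emph{descent}. Let $a'-a=O(\rho)$, and let $E_0$ be a countable field of meromorphic functions which is slow in $(a',\rho_d)$. Apply Lemma \ref{gauss}(3) to $g_d,\dots,g_2$ in turn. Each time, move the centre to a point of the circle where $|h|$ is largest. We reach a frame $(a'',\rho_1)$ such that
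\begin{equation}\label{descent}
E_0(g_2,\dots,g_d)\text{ is slow},\qquad a''-a'=O(\rho_d),\qquad |h(a'')|\ge|h(a')|.
\end{equation}
In such a frame Lemmas \ref{gauss}--\ref{newton} apply with $\gamma=g_1$. Taking $E_0=K(g_0)$, we see that $E$ and $g_1^*\Bbbk(Q_1)$ are linearly disjoint over $\Bbbk$.

Our aim is to prove the same for $E(h,h')$. If this fails, there is a relation
\begin{equation}\label{relation}
\sum_js_j(g_1)H_j=0,\qquad 0\ne H_j\in E[h,h'],
\end{equation}
with linearly independent $s_j\in\Bbbk(Q_1)$. By the disjointness just proved, it is a nontrivial polynomial equation for $(h,h')$ over $F$.

\begin{lemma}\label{dichotomy}
Assume \eqref{relation}. Then there are a nonzero $y\in E[h,h']$ and a frame $(a'',\rho_1)$ with $a''-a=O(\rho)$ in which $E$ is slow and either $y$ or $1/y$ is negligible.
\end{lemma}

\begin{proof}
Put $M(t)=\log\max_{D(a,t)}|h|$.

\emph{Case 1: $M(5\rho)\le O(L)$.} The elements of $K(g_0)[h,h']$ are holomorphic on $D(a,4\rho)$ and satisfy the first inequality of \eqref{bounds}. Suppose that all nonzero ones satisfy the second. Then Lemma \ref{shrink} and descent give a frame $(a'',\rho_1)$ in which $E(h,h')$ is slow, and \eqref{relation} contradicts Lemma \ref{gauss}(2). So some nonzero $y$ in this ring has $L^{-1}\log\max_{D(a,\rho)}|y|\to-\infty$. Descent from $a'=a$ with $E_0=K(g_0)$ gives the required frame.

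\emph{Case 2: $M(5\rho)/L\to\infty$.} We find a frame in which $1/h$ is negligible. The function $\psi(x)=-1/\log x$ is increasing on $[e,\infty)$, with values in $[-1,0)$. So one of the radii $t_0=5\rho+j\rho/L^3$, $0\le j\le L^3$, satisfies
\[
\psi(M(t_0+\rho/L^3))-\psi(M(t_0))\le L^{-3}.
\]
Descend with $E_0=K(g_0)$ from a maximum point $a'$ of $|h|$ on $|z-a|=t_0$. In the resulting frame $(a'',\rho_1)$ put
\[
V=\log|h|,\qquad p=\rho_1h'/h,\qquad M_1(t)=\max_{|w|\le t}V,
\]
so that $|\nabla V|=|p|$. From \eqref{descent} and $\rho_d\le\rho/L^4$ we get
\[
M_1(0)/L\to\infty,\qquad\psi(M_1(1))-\psi(M_1(0))\le L^{-3}.
\]

Let $S$ be a discrete set for the coefficients in $F$ of the equation \eqref{relation}. Fix an annulus $0<t_1\le|w|\le t_2<1$ which misses $S$, with $t_1<t_2$. At some $t\in(t_1,t_2)$ the monotone function $\psi\circ M_1$ has a derivative which is $O(L^{-3})$. Let $\zeta$ be a maximum point of $V$ on $|w|=t$, and put $m=V(\zeta)$. At $\zeta$ the tangential derivative of $V$ is $0$ and the radial derivative is $dM_1/dt$. Thus
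\begin{equation}\label{gradient}
m/L\to\infty,\qquad |p(\zeta)|=O(L^{-3}m\log^2m).
\end{equation}

Let $N$ be the total degree of the equation in $(h,h')$, and divide it by $h^N$. On compact subsets of $\C\setminus S$ we obtain
\[
\Bigl|\sum_{j\in J}A_jp^j\Bigr|\le e^{O(L)}|h|^{-1}(1+|p|)^N\quad\text{where }|h|\ge1.
\]
Here $J\ne\emptyset$ and $|A_j|\asymp\lambda_j$ for numbers $\lambda_j$ with $\log\lambda_j=O(L)$. Consider any sequence of points in such a compact set at which $V\ge m/2$ and $1\le|p|\le m^2$. There the right side is at most $e^{-m/4}$, while each term on the left has modulus at least $e^{-O(L)}$. So two terms are comparable, that is,
\begin{equation}\label{critical}
|p|\asymp(\lambda_i/\lambda_j)^{1/(j-i)}\quad\text{for some }i<j\text{ in }J.
\end{equation}

In particular $|p(\zeta)|\le e^{CL}$ for a constant $C\geq1$. It follows that $1+|p(\zeta)|=o(m)$: use this bound if $\log m>2CL$, and \eqref{gradient} otherwise. The sequences $\tau=(1+|p(\zeta)|)^{1-\beta}m^\beta$, $0<\beta<1$, are therefore pairwise incomparable. Choose one which is comparable to none of the finitely many right sides of \eqref{critical}. Then $1+|p(\zeta)|<\tau=o(m)$.

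Follow any path from $\zeta$ of bounded length in a fixed compact subset of $\C\setminus S$. The inequalities $|p|<\tau$ and $V>m/2$ persist along it. Indeed, at a first point of failure we would have $V\ge m-O(\tau)>m/2$, hence $|p|=\tau$, contrary to \eqref{critical}. Thus $V>m/2$ on every compact subset of $\C\setminus S$, and we take $y=h$.
\end{proof}

\begin{proposition}\label{key}
For every dense curve $g$ in an abelian variety $G\ne0$ and every entire function $h$ we have $\st_G(Z)\ne0$.
\end{proposition}

\begin{proof}
Suppose that \eqref{relation} holds. Then $F(h,h')$ has transcendence degree at most one over $F$. It is closed under differentiation. To see this, differentiate the minimal equation of $h$ over $F$ if $h$ is algebraic over $F$, and that of $h'$ over $F(h)$ otherwise.

Take $y$ and the frame from Lemma \ref{dichotomy}. The function $y$ is not constant, and it is holomorphic as an element of $\M$. So $y'/y$ is a nonzero element of $F(h,h')$ with positive poles. By Lemma \ref{newton}, $|y'/y|=|y|^\alpha e^{O(L)}$ off a discrete set.

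We claim that $W=|y|^{-\alpha}$ is not negligible. Otherwise take a closed disc $|w-w_0|\le t$ in $\C\setminus S$ with $y(w_0)\ne0$, and let $\epsilon$ be the maximum of $W$ on it. Where $y\ne0$ we have
\[
|\nabla W|=|\alpha|\rho_1W|y'/y|\ge e^{-O(L)}.
\]
But $W-2\epsilon|w-w_0|^2/t^2$ has a positive maximum at an interior point. There $y\ne0$ and $|\nabla W|\le4\epsilon/t$, a contradiction.

Hence either $y'/y$ is negligible or $\alpha=0$. In the second case Lemmas \ref{newton} and \ref{liouville} apply to $y'/y$. In both cases $y'/y-b$ is negligible for some $b\in\bar E$. For every circle $|w|=t$ missing $S$, the number of zeros of $y$ inside it is
\[
\frac{\rho_1}{2\pi i}\int_{|w|=t}\Bigl(\frac{y'}y-b\Bigr)dw\longrightarrow0.
\]
So $y$ has no zeros, and we can fix a branch of $\log y$ in $\M$.

Now apply Lemma \ref{newton} to $y$ and $H_j$. We get $\alpha_j\in\Q$ such that $q_j=H_jy^{-\alpha_j}$ is holomorphic and not negligible, and satisfies the hypothesis of Lemma \ref{liouville}. Thus $q_j-b_j$ is negligible for some $b_j\in\bar E^*$. Divide \eqref{relation} by the dominant one among the powers $y^{\alpha_j}$. We find that a nonempty subsum of $\sum b_js_j(g_1)$ is negligible, contrary to Lemma \ref{gauss}(2).

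Therefore $E(h,h')$ and $g_1^*\Bbbk(Q_1)$ are linearly disjoint over $\Bbbk$. Since $Z$ is defined over $\Bbbk$, its image under the isogeny has the form $Q_1\times Z'$. As $Z$ is an irreducible component of the inverse image of this set, it is preserved by the identity component of the inverse image of $Q_1$.
\end{proof}

\begin{theorem}\label{two}
Let $f:\C\to A$ be a dense curve in a semi-abelian variety, let $k\in\{1,2\}$, and put $B=\st_A(X_k)$. If $A/B$ is compact and nonzero, then $\dim B\ge2$.
\end{theorem}

\begin{proof}
Suppose that $\dim B\le1$. Put $G=A/B$ and split $\Lie A=\Lie G\oplus\Lie B$ linearly. Write $\tilde f'=(u',h)$, with $h=0$ if $B=0$. Then $X_k/B$ is the closure of a projection of $Z$ which forgets only affine coordinates. By Proposition \ref{key} it is preserved by a nonzero subgroup of $G$. This contradicts the definition of $B$.
\end{proof}

\section{The slow growth case}

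We recall the standard description of the order function (\cite{NW14}, \S6.1). Let $(\C^*)^t$ be the maximal torus of $A$. In suitable linear coordinates, the last $n-t$ of which come from the abelian quotient,
\[
T_f(r)+1\asymp1+\sum_{j\le t}T(r,e^{\tilde f_j})+\sum_{j>t}\int_0^{2\pi}|\tilde f_j(re^{i\theta})|^2d\theta .
\]
Thus $T_f(r)=O(1+\max_{|z|\le r}\|\tilde f\|^2)$, and $f$ has finite order exactly when $\tilde f$ is a polynomial. For large $r$ we have $T_f(r)\ge cr$ with $c>0$ if $f$ is nonconstant, and $T_f(r)\ge cr^2$ if its projection to the abelian quotient is nonconstant.

The next result comes from \cite{N98} and \cite{NW03}, Lemma 2.3; see \cite{NWY08}, \S4, and \cite{NW14}, Theorem 6.2.6. If $f$ is not dense, one applies it in the Zariski closure of $f(\C)$.

\begin{lemma}\label{known}
Let $f:\C\to A$ be nonconstant, let $B=\st_A(X_k)$, and let $f_B:\C\to A/B$ be the induced curve. Then $B\ne0$, and
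\[
T_{f_B}(r)=O(\log^+T_f(r)+\log r)
\]
outside a set of radii of finite measure.
\end{lemma}

\begin{lemma}\label{groups}
A non-simple $A$ is exceptional if and only if every subgroup $0\ne B\ne A$ has dimension one and compact quotient.
\end{lemma}

\begin{proof}
For abelian $A$ this follows from Poincar\'e's reducibility theorem. Let the maximal torus $\mathbf T$ of $A$ be nonzero. A subgroup with compact quotient contains $\mathbf T$. So the condition says that $\dim\mathbf T=1$ and that $\mathbf T$ is the only nonzero proper subgroup. This forces $A/\mathbf T$ to be simple and all characters to be trivial. Conversely, let $A$ be exceptional. Any other nonzero proper subgroup $B$ would map onto $A/\mathbf T$. Then $A/B\cong\C^*$, which is excluded.
\end{proof}

\begin{theorem}\label{product}
Let $f:\C\to A$ be a dense entire curve in a semi-abelian variety of dimension $n$, and let $k\ge1$. Then $X_k=A\times W_k$ for a subvariety $W_k\subset\C^{nk}$ in each of the following cases.
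\begin{enumerate}
\item $A$ is simple.
\item $A$ is exceptional and $k\le2$.
\item $\displaystyle\liminf_{r\to\infty}\frac{\log T_f(r)}{r^{\kappa(A)}}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $B=\st_A(X_k)\ne A$. Since $B\ne0$, case (1) is impossible. Case (2) is impossible by Lemma \ref{groups} and Theorem \ref{two}.

The curve $f_B$ is dense in $A/B$, which is not a torus if $\kappa(A)=2$. So $T_{f_B}(r)\ge cr^{\kappa(A)}$. For large $r$ the interval $[r/2,r]$ contains a radius at which Lemma \ref{known} applies. By monotonicity,
\[
c(r/2)^{\kappa(A)}\le C(\log T_f(r)+\log r)
\]
for all large $r$. This excludes (3).
\end{proof}

\section{The counter-examples}

As in \cite{NW03}, Proposition 3.1, we encode the position of the curve in $A/B$ in the derivative of its $B$-component.

\begin{proposition}\label{counter}
Let $0\ne B\ne A$ be a subgroup and $G=A/B$. In each of the following cases there is a dense curve $f:\C\to A$ with $\st_A(X_k)=B$, satisfying the growth bound where one is stated.
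\begin{enumerate}
\item $G$ is a torus $(\C^*)^t$ and $k\ge1$; here $\log T_f(r)=O(r)$.
\item $\dim B\ge2$ and $k\ge1$; here $\log T_f(r)=O(r^2)$.
\item $\dim B=1$, $G$ is compact and $k\ge3$; here $\log T_f(r)=O(r^2)$.
\item $\dim B=1$, $G$ is neither compact nor a torus, and $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $G$ has only countably many subgroups, there is $v\in\Lie G$ such that $\ell(z)=\exp(zv)$ is dense. The graph of $\ell$ is dense in $\C\times G$, because its closure is a subgroup mapping onto two factors which have no nontrivial common quotient. So $\phi\circ\ell$ is transcendental for every nonconstant $\phi\in\C(G)$.

Let $\pi:G\to G_0$ be the abelian quotient and $\Theta$ an ample effective divisor on $G_0$. Let $\theta$ be a theta function of $\Theta$, pulled back to $\Lie G$. If $G_0=0$, take $\Theta=\emptyset$ and $\theta=1$. The set $G\setminus\pi^{-1}(\Theta)$ is affine, so it carries a regular function $\phi$ with a nondegenerate critical point. No nonzero subgroup of $G$ leaves $\phi$ invariant. Fix $N$ such that $\theta^N\cdot(\phi\circ\exp)$ is entire, and put
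\[
\vartheta(z)=e^{cz}\theta(zv)^N,
\]
with $c\in\C$ to be chosen.

Let $b=\dim B$ and split $\Lie A=\Lie G\oplus\Lie B$. We shall take
\[
\tilde f(z)=\Bigl(u(z),\int_0^zh_1,\dots,\int_0^zh_b\Bigr)
\]
with $g=\exp u$ dense in $G$. We arrange that $\phi\circ g$ is a rational function of $\tilde f',\dots,\tilde f^{(k)}$. The same identity then holds on $X_k$. Hence $B'=\st_A(X_k)$ leaves $\phi$ invariant, and $B'\subset B$.

If $b=1$, then $B'=B$ by Lemma \ref{known}. The same is true for any $b$ if $u=zv$ and the $h_j$ have finite order and are linearly independent modulo polynomials. Indeed, $f_{B'}$ then has finite order by Lemma \ref{known}, so its lift is a polynomial. A linear form vanishing on $\Lie B'$ but not on $\Lie B$ would make a nontrivial combination of the $h_j$ a polynomial. Once $B'=B$, the closure of $f(\C)$ is $B$-invariant and has dense image in $G$, so $f$ is dense.

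(1) Take $u=zv$ and $h_j=z^{j-1}\phi\circ\ell$. These functions have exponential type and are independent modulo polynomials, and $\phi\circ g=h_1$.

(2) Take $u=zv$, $h_1=\vartheta\cdot(\phi\circ\ell)$, and $h_j=z^{j-2}\vartheta$ for $j\ge2$. Then $\phi\circ g=h_1/h_2$, and the $h_j$ are entire and linearly independent. They are independent modulo polynomials for all but finitely many $c$, since functions $P_c(z)e^{-cz}$ with distinct $c$ and nonzero polynomials $P_c$ are linearly independent. Both $T(r,\vartheta)$ and $T(r,\phi\circ\ell)$ are $O(r^2)$. Hence $\log\max_{|z|\le r}|h_j|\le3T(2r,h_j)=O(r^2)$.

(3) Here we use instead the abelian function $\phi=\partial_v^2\log\theta$. Since $\ell$ is dense, $v$ is not everywhere tangent to any component of $\Theta$. So the polar set of $\phi$ is the support of $\Theta$, and again no nonzero subgroup leaves $\phi$ invariant. Take $u=zv$ and $h_1=\theta(zv)$. Then $\phi\circ g=(h_1'/h_1)'$ is rational in $\tilde f',\tilde f'',\tilde f'''$.

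(4) Choose $c$ so that $\vartheta$ is nonconstant, and let $0\ne v_0\in\Lie\ker\pi$. Put $u=zv+v_0\int_0^z\vartheta$. The values of $u'$ span a space containing $v$, so $g$ is dense by \cite{N81}. Since $\theta(u(z))=\theta(zv)$, the function $h_1=\vartheta\cdot(\phi\circ g)$ is entire. As $\vartheta$ is an affine function of $u'$, the function $\phi\circ g=h_1/\vartheta$ is rational in $\tilde f'$.
\end{proof}

\begin{theorem}\label{sharp}
Let $A$ be non-simple and $k\ge1$, with $k\ge3$ if $A$ is exceptional. Then for every $\epsilon>0$ there is a dense curve $f:\C\to A$ such that $X_k$ is not a direct product and
\[
\log T_f(r)\le\epsilon r^{\kappa(A)}\quad\text{for all large }r.
\]
\end{theorem}

\begin{proof}
Replacing $f(z)$ by $f(\delta z)$ does not change the stabilizer, so it is enough to achieve $\log T_f(r)=O(r^{\kappa(A)})$. If $\kappa(A)=1$, apply Proposition \ref{counter}(1) to the identity component of the kernel of a nontrivial character.

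Let $\kappa(A)=2$, and let $B$ be a proper subgroup of largest dimension. For every such $B$ the quotient $A/B$ is simple and different from $\C^*$, hence compact. If $\dim B\ge2$, apply Proposition \ref{counter}(2). If $\dim B=1$, then $A$ is exceptional by Lemma \ref{groups}. So $k\ge3$, and Proposition \ref{counter}(3) applies.
\end{proof}

\begin{remark}\rm
The simplest examples are $f=(e^z,e^{e^z})$ in $(\C^*)^2$ for $k=1$, and $\tilde f=(z,\int_0^z\sigma)$ in a product of two elliptic curves for $k=3$. Here $\sigma$ is the Weierstrass sigma function of the first factor. The curves in Proposition \ref{counter}(4) are not needed for Theorem \ref{sharp}, and we make no claim that their growth is minimal.
\end{remark}

\section{Consequences}

A dense one-parameter subgroup has $\st_A(X_k)=A$. Together with Lemma \ref{known}, Theorem \ref{two} and Proposition \ref{counter}, this gives the list of all stabilizers.

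\begin{theorem}\label{classification}
Let $k\ge1$. A subgroup $B\subset A$ equals $\st_A(X_k(f))$ for some dense entire curve $f$ if and only if $B\ne0$ and at least one of the following holds:
\[
B=A,\qquad \dim B\ge2,\qquad A/B\text{ is not compact},\qquad k\ge3.
\]
\end{theorem}

In particular, for a dense curve in an abelian variety of dimension at least two, the stabilizers of $X_1$ and $X_2$ have dimension at least two. So for $k\le2$ the dimension three of the example in \cite{NW03} is the smallest possible for an abelian counter-example. For $k\ge3$ the smallest possible dimension is two.

\end{document}
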